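\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\nc}{\newcommand}
\nc{\A}{\mathbf A}\nc{\Z}{\mathbf Z}\nc{\T}{\mathbf T}\nc{\PP}{\mathbf P}
\nc{\D}{\mathbf D}\nc{\B}{\mathbf B}\nc{\one}{\mathbf 1}\nc{\SH}{\mathbf{SH}}
\nc{\Gm}{\mathbf G_m}\nc{\F}{\mathcal F}\nc{\M}{\mathcal M}
\nc{\FSyn}{\mathcal{FS}\mathrm{yn}}\nc{\FEt}{\mathcal{FE}\mathrm t}
\nc{\MGL}{\mathrm{MGL}}\nc{\Mt}{\mathrm M\tau}\nc{\GL}{\mathrm{GL}}
\nc{\Hilb}{\mathrm{Hilb}}\nc{\Free}{\mathrm{Free}}\nc{\Spec}{\operatorname{Spec}}
\nc{\lci}{\mathrm{lci}}\nc{\et}{\mathrm{\acute et}}\nc{\fet}{\mathrm{f\acute et}}
\nc{\ornt}{\mathrm{or}}\nc{\Lmot}{L_{\mathrm{mot}}}
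\nc{\GW}{\underline{\mathrm{GW}}}\nc{\cofib}{\operatorname{cofib}}
\nc{\colim}{\operatorname*{colim}}

\title[Hilbert schemes with prescribed singularities]{On Hilbert schemes with prescribed singularities and the infinite loop spaces of motivic Thom spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To every open class $\tau$ of zero-dimensional lci singularities we attach a motivic Thom spectrum $\Mt$, which is $\MGL$ when all singularities are allowed. Over a perfect field, and for every $\tau$ containing a nonreduced scheme, we show that the scanning map $\Z\times\Hilb^\tau_\infty(\A^\infty)\to\Omega^\infty_\T\Mt$ is a motivic equivalence if and only if the characteristic is zero or all lci singularities are allowed. No plus construction is needed. In characteristic $p$, the map is always an equivalence after inverting $p$.
\end{abstract}

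\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a perfect field of characteristic exponent $p$, let $\FSyn_d$ be the stack of finite syntomic schemes of degree $d$ over $k$, and let $\FSyn_\infty$ be the colimit of these stacks along the maps that add a disjoint point. Bachmann, Elmanto, Hoyois, Khan, Sosnilo, and Yakerson proved in \cite[Theorem 1.1]{BEHKSY} that
\[
\Omega^\infty_\T\MGL\simeq \Lmot(\Z\times\FSyn_\infty)^+,
\]
and that the plus construction can be omitted in positive characteristic. This is a Pontryagin--Thom theorem for finite maps whose fibers have arbitrary lci singularities. For smooth maps of manifolds in positive codimension, there is such a theorem for each list of permitted stable singularities. Rim\'anyi and Sz\H ucs constructed the classifying space \cite{RS}, and Sz\H ucs, confirming a conjecture of Kazarian, identified it with the infinite loop space of a Thom spectrum over a space of jets \cite{Sz}. We determine exactly when the algebraic theorem admits this refinement.

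A \emph{singularity class} $\tau$ is an open substack $\F^\tau$ of the stack of finite locally free schemes over $k$, such that a finite scheme over an algebraically closed field belongs to $\F^\tau$ if and only if all of its connected components do. The objects of $\F^\tau$ are said to be \emph{of type $\tau$}. We call $\tau$ an \emph{lci class} if $\FEt\subset\F^\tau\subset\FSyn$, where $\FEt$ is the stack of finite \'etale schemes, and we denote the two extreme cases by $\et$ and $\lci$. Other lci classes are obtained by bounding the embedding dimension (curvilinear schemes, planar schemes, and so on) or by bounding the \emph{multiplicity}, that is, the length of the local rings of the geometric fibers. For an lci class, $\F^\tau_\infty$ denotes the colimit of the degree $d$ parts $\F^\tau_d$.

Let $J_n$ be the ind-scheme of polynomial maps $f\colon\A^n\to\A^n$ with $f(0)=0$. For an lci class $\tau$, let $J_n^\tau\subset J_n$ be the open locus where the origin is an isolated zero of type $\tau$. The group $\GL_n$ acts by postcomposition. The Thom spaces of the vector bundles
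\[
(J_n^\tau\times\A^n)/\GL_n\longrightarrow J^\tau_n/\GL_n,
\]
with the bonding maps induced by $f\mapsto f\times\mathrm{id}$, form a motivic spectrum $\Mt$. It is the sphere spectrum $\one$ for $\tau=\et$ and it is $\MGL$ for $\tau=\lci$ (Lemma~\ref{lem:MGL}).

\begin{thm}\label{thm:main}
Let $\tau\neq\et$ be an lci class. Then $\Lmot(\Z\times\F^\tau_\infty)$ is a grouplike commutative monoid, and there is a morphism of commutative monoids
\[
s_\tau\colon\Lmot(\Z\times\F^\tau_\infty)\longrightarrow\Omega^\infty_\T\Mt,
\]
natural in $\tau$ and called the scanning map, with the following properties.
\begin{itemize}
\item[(i)] The map $s_\tau$ is an equivalence if and only if $k$ has characteristic zero or $\tau=\lci$.
\item[(ii)] In all cases, $s_\tau$ induces isomorphisms on homotopy sheaves after inverting $p$.
\end{itemize}
\end{thm}

The subschemes of type $\tau$ form an open subscheme $\Hilb^\tau_d(\A^n)$ of the smooth scheme $\Hilb^\lci_d(\A^n)$. The map $\Hilb^\lci_d(\A^\infty)\to\FSyn_d$ is a motivic equivalence and remains one after base change (\cite[Lemma 3.5.1]{E3}, \cite[\S4]{HJNTY}). Hence $\Hilb_d^\tau(\A^\infty)$ is motivically equivalent to $\F^\tau_d$, and we obtain models by smooth ind-schemes.

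\begin{cor}
Let $\tau\neq\et$ be an lci class. If $k$ has characteristic zero, then
\[
\Omega^\infty_\T\Mt\simeq\Lmot(\Z\times\Hilb^\tau_\infty(\A^\infty)).
\]
In positive characteristic, this holds after inverting $p$.
\end{cor}

\begin{rem}
The class $\et$ must be excluded: in characteristic zero $\FEt_\infty$ is $\A^1$-invariant, and its fundamental group $\Sigma_\infty$ is not abelian. Theorem~\ref{thm:main} shows that allowing double points already makes group completion and the plus construction unnecessary.
\end{rem}

\begin{rem}
By essentially smooth base change, these equivalences persist over every extension field of $k$. The case $\tau=\lci$ thus gives $\Omega^\infty_\T\MGL\simeq\Lmot(\Z\times\FSyn_\infty)$ over any field. In \cite{BEHKSY} the space $(\Omega^\infty_\T\MGL)(k)$ is also described using the naive $\A^1$-localization; we make no such claim for $\Mt$.
\end{rem}

No singularity can be dropped from the model of $\Omega^\infty_\T\MGL$.

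\begin{prop}\label{prop:minimal}
If $\tau\ne\lci$ is an lci class, then the inclusion $\F^\tau_\infty\subset\FSyn_\infty$ is not a motivic equivalence.
\end{prop}

The positive part of Theorem~\ref{thm:main} rests on a result about arbitrary singularity classes, such as the class of Gorenstein schemes. Here the Thom spectrum is replaced by a spectrum $\Psi^\tau$ whose $n$th space classifies germs at the origin of subschemes of $\A^n$ of type $\tau$. For lci classes we show that $\Psi^\tau\simeq\Mt$. Let $\F^\tau[X]$ be the commutative monoid of schemes of type $\tau$ equipped with a map to $X$. We write $\B N$ for the motivic $S^1$-spectrum associated with a presheaf of commutative monoids $N$, and $\omega^\infty E$ for the motivic $S^1$-spectrum underlying $E\in\SH(k)$.

\begin{thm}\label{thm:general}
For every singularity class $\tau$ and every smooth quasi-projective $k$-scheme $X$, there is an equivalence
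\[
(\B\F^\tau[X])[1/p]\simeq\omega^\infty(\Psi^\tau\wedge X_+)[1/p].
\]
\end{thm}

For general $\tau$, the stack $\F^\tau$ is not closed under framed transfers, so the recognition principle of \cite{E1,GP} does not apply to it. It is closed under finite \'etale transfers, and we shall see that its filtration by multiplicity attaches free objects for this structure. This is an algebraic version of the gluing construction of \cite{RS}, and we combine it with Segal's scanning method \cite{Seg}. The failure in positive characteristic is detected by $\mu_p^r$-torsors.

\section{Deformations and a moving lemma}

Let $F$ be an $n$-tuple of polynomials in $n$ variables over a scheme $S$, with zero scheme $V(F)$, and let $y$ be an isolated point of the fiber of $V(F)$ over $s\in S$. We shall often use the following standard fact: over some Nisnevich neighborhood of $s$, the scheme $V(F)$ has a clopen subscheme that is finite syntomic and whose fiber over $s$ is supported at $y$. It implies that $J_n^\tau$ is open in $J_n$.

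Write $x^N=(x_1^N,\dotsc,x_n^N)$. Nakayama's lemma gives the following statement over any field.
\begin{itemize}
\item[$(\dagger)$] If $f\in J_n$ has multiplicity $<N$ at the origin and $t\neq1$, then $f$ and $(1-t)f+tx^N$ generate the same ideal in the local ring at the origin.
\end{itemize}

\begin{lem}\label{lem:MGL}
We have $\Mt\simeq\one$ for $\tau=\et$ and $\Mt\simeq\MGL$ for $\tau=\lci$.
\end{lem}

\begin{proof}
The derivative at the origin is an equivariant $\A^1$-equivalence $J_n^\et\to\GL_n$, which proves the first claim. For the second, it suffices to show that $J^\lci_n$ is motivically contractible. The locus of maps of degree $\le d$ in $J_n^\lci$ is quasi-compact, so the multiplicity is bounded on it. By $(\dagger)$, its inclusion into the locus of maps of degree $\le N$ is nullhomotopic for large $N$.
\end{proof}

\begin{lem}\label{lem:omit}
Let $\tau\neq\lci$ be an lci class. Then $V(x^N)\subset\A^n_k$ is not of type $\tau$ for some $n$ and $N$. If $p>1$, then the scheme $\mu_p^r$ is not of type $\tau$ for some $r$.
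\end{lem}

\begin{proof}
Choose a geometric point $f$ of $J_n^\lci-J_n^\tau$ for some $n$. By $(\dagger)$ and openness, $x^N\notin J^\tau_n$ for all large $N$. If $p>1$, take $N=p^a$ and consider the equations
\[
y_{i,j}^p=ty_{i,j+1}\qquad(1\le i\le n,\ 1\le j\le a),
\]
where $y_{i,a+1}=0$. They define a scheme isomorphic to $V(x^N)$ for $t\ne0$ and to $\mu_p^{na}$ for $t=0$.
\end{proof}

\begin{lem}\label{lem:double}
Every lci class $\tau\neq\et$ contains all schemes of multiplicity $\le2$. For $e\geq3$, the closed locus of geometrically connected schemes has codimension $\ge2$ in $\FSyn_e$.
\end{lem}

\begin{proof}
A nonreduced connected finite lci scheme $Z$ over an algebraically closed field is the component at the origin of some $V(f)$, where $n\geq 1$ and $f\in J_n$ has no linear terms. For general $t$, the map $f+t(x_1^2,x_2,\dotsc,x_n)$ has a zero of multiplicity $2$ at the origin. Thus $Z$ deforms to a scheme having a double point as a connected component, which proves the first claim. If $e\ge3$, it also shows that the connected locus is nowhere dense in the non-\'etale locus. The latter is nowhere dense in the smooth stack $\FSyn_e$.
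\end{proof}

The next lemma is a familiar argument from strong approximation. We include it because of finite fields.

\begin{lem}\label{lem:curve}
Let $K$ be a field and $U\subset\A^N_K$ an open subscheme whose complement $W$ has codimension $\geq 2$. Then any two points $x,y\in U(K)$ are joined by a morphism $\A^1_K\to U$.
\end{lem}

\begin{proof}
We may assume $x=0$. The closure $C$ of the cone over $W$ has dimension $<N$. Since $K[t]$ is infinite, there is a $v\in y+(t-1)K[t]^N$ such that $v\colon\A^1_K\to\A^N_K$ does not land in $C$. Choose $u\in K[t]$ with $u(1)=1$ that vanishes at $0$ and on the finite set $v^{-1}(C)-\{1\}$. Then $uv$ lands in $U$ and joins $0$ to $y$.
\end{proof}

\begin{prop}\label{prop:connected}
If $\tau\neq\et$ is an lci class, then $\Lmot\F^\tau_\infty$ is connected.
\end{prop}

\begin{proof}
By \cite[Lemma 6.1.3]{Mo1} and \cite[\S2, Corollary 3.22]{MV}, it suffices to prove the following for every extension field $K$ of $k$: after adding rational points, any $Z\in\F^\tau(K)$ is joined to a sum of rational points by a chain of $\A^1$-paths in $\F^\tau$.

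Suppose first that $Z=\Spec K[x]/(f)$ is a separable field extension of degree $d\ge2$. In the affine space of monic polynomials of degree $d$, those with a root of multiplicity $\ge3$ have codimension $\geq 2$. By Lemmas~\ref{lem:double} and~\ref{lem:curve}, there is a path of type $\tau$ from $f$ to a reducible separable polynomial. Induction on the degree settles the case of \'etale $Z$.

In general, embed $Z$ in $\A^n_K\subset\PP^n_K$ with ideal $I$, and fix a basis of $I/I^2$. Choose successively forms $F_1,\dotsc,F_n$ of large degrees $d_i\ge2$ that lift this basis, so that each $V(F_1,\dotsc,F_i)$ is smooth of codimension $i$ outside $Z$. This is possible by Bertini's theorem, or by \cite[Theorem 1.2]{Po} if $K$ is finite. At each step every sufficiently large degree works. We can therefore choose at the same time forms $F'_i$ of the same degrees that do this for the empty scheme. Then $V(F)=Z\sqcup E$, and both $E$ and $V(F')$ are \'etale.

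Let $P$ be the affine space of tuples of forms of degrees $d_1,\dotsc,d_n$. A tuple has a zero of multiplicity $\geq3$ (possibly infinite) at a given point only if it vanishes there and either its derivative has corank $\geq2$, or the corank is $1$ and the quadratic term from the kernel to the cokernel vanishes. This is a condition of codimension $n+2$ on $2$-jets, and $P$ surjects onto the $2$-jets at every point. Hence, outside a closed subset of $P$ of codimension $\geq2$, the zero schemes form a finite syntomic family of multiplicity $\le2$. Lemma~\ref{lem:curve}, applied to the larger open set where the zero scheme is finite of type $\tau$, joins $Z\sqcup E$ to $V(F')$. We conclude by the \'etale case.
\end{proof}

\section{The scanning map}

By a sheaf we mean a Nisnevich sheaf of spaces on smooth $k$-schemes, and we regard stacks as sheaves. Equivalences are detected on \emph{stalks}, that is, on henselizations of smooth schemes. We put $\T=\A^1/(\A^1-0)$. Connectivity refers to Morel's homotopy $t$-structures, which are nondegenerate. If $C$ is closed of codimension $\ge c$ in a smooth $k$-scheme $V$, then the suspension $S^1$-spectrum of $V/(V-C)$ is $c$-connective: one stratifies $C$ by smooth schemes and applies homotopy purity.

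\begin{lem}\label{lem:fiberwise}
Let $S$ be a smooth $k$-scheme, $C\subset S$ a closed subset, and $Y'\to Y$ a morphism of sheaves on smooth $S$-schemes. If its pullback to the residue field of each point of $C$ is a motivic equivalence, then
\[
Y'/Y'_{S-C}\longrightarrow Y/Y_{S-C}
\]
becomes an equivalence in $\SH(k)$. If this only holds over the perfect closures of the residue fields, then the map becomes an equivalence in $\SH(k)[1/p]$.
\end{lem}

\begin{proof}
It suffices to prove this in $\SH(S)$, where equivalences are detected on points \cite[Proposition B.3]{BH}. Both sides vanish at points outside $C$. For the last claim, we use that passing to the perfect closure does not change $\SH(-)[1/p]$ \cite[Theorem 2.1.1]{EK}.
\end{proof}

A \emph{sheaf with transfers} is a presheaf on the $(2,1)$-category of smooth $k$-schemes and spans $S\leftarrow S'\to X$ with $S'\to S$ finite \'etale, whose restriction to smooth schemes is a sheaf. The usual formalism applies (see \cite[\S3.2]{E1} and \cite[\S3]{Ba}). In particular, forgetting transfers commutes with sheafification and with $\Lmot$, and colimits are computed in sheaves of commutative monoids. The free sheaf with transfers on a sheaf $Y$ is denoted by $\Free(Y)$. Its stalk at $S$ is the space of finite \'etale $S$-schemes $S'$ with a point of $Y(S')$. The functor $\Free$ is symmetric monoidal; we omit it in tensor products, and we use its reduced version for pointed sheaves.

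Let $\D$ and $\SH^\fet(k)$ be the $\infty$-categories of motivic $S^1$-spectra and $\T$-spectra with transfers. They are related by an adjunction
\[
\sigma^\infty:\D\rightleftarrows\SH^\fet(k):\omega^\infty
\]
in which both functors preserve colimits. A sheaf with transfers $N$ defines an object of $\D$, denoted by the same letter, whose underlying $S^1$-spectrum is $\B N$.

In this section and the next, $X$ and $X'$ are smooth quasi-projective $k$-schemes. The letter $\M$ denotes either $\F^\tau$ for a singularity class $\tau$, or the stack $\FSyn^\ornt$ of finite syntomic schemes with trivialized dualizing sheaf. If $Z\to S'$ is finite locally free and $S'\to S$ is finite \'etale, then lifting $Z$ to $\M(S')$ is the same as lifting it to $\M(S)$. Hence the stack $\M[X]$ of objects of $\M$ with a map to $X$ is a sheaf with transfers. We write $\M_d[X]$ for its degree $d$ part. Taking products of spans gives natural and associative \emph{assembly maps}
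\[
\M[X]\otimes X'\longrightarrow\M[X\times X'].
\]
They make the following cofibers, formed in sheaves with transfers, into a $\T$-prespectrum $\Phi(\M,X)$:
\[
\Phi_n=\cofib\bigl(\M[X\times(\A^n-0)]\to\M[X\times\A^n]\bigr).
\]

If $S$ is henselian local, every finite $S$-scheme is a sum of local schemes. The monoid $\M[X\times\A^n](S)$ is therefore the product of $\M[X\times(\A^n-0)](S)$ and the groupoid of those $Z$ whose closed fiber is mapped set-theoretically to $0\in\A^n$. The second factor is thus the stalk $\Phi_n(S)$.

Let $\Psi_n\subset\Phi_n$ be the image of the subsheaf of $\M[X\times\A^n]$ where $Z\to\A^n_S$ is a closed immersion. It is a pointed sheaf of sets, and these sheaves form a sub-prespectrum $\Psi(\M,X)$ of $\Phi(\M,X)$, without transfers. When $\M=\F^\tau$ and $X=\Spec k$, we write $\Psi^\tau$ and $\Phi^\tau$. The stalk $\Psi^\tau_n(S)$ is the set of subschemes of $\A^n_S$ of type $\tau$ whose closed fiber is empty or supported at the origin.

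\begin{prop}\label{prop:PsiPhi}
The inclusion $\Psi(\M,X)\to\Phi(\M,X)$ becomes an equivalence in $\SH(k)$.
\end{prop}

\begin{proof}
Filter both prespectra by the degree of $Z$. Let $V=\M_d[X\times\A^n]$, which is a vector bundle over $\M_d[X]$. Let $C\subset V$ be the closed locus where $Z$ is mapped set-theoretically to the origin, and let $E\subset V$ be the open locus of closed immersions into $\A^n$. By the description of the stalks, the $d$th filtration quotients of $\Psi_n$ and $\Phi_n$ are $E/(E-C)$ and $V/(V-C)$. The cofiber of the map between them is $V/(V-C')$, where $C'=C-E$.

We claim that $C'$ has codimension $\ge2n-d$ in the fiber of $V$ over any geometric point $Z$. If $Z$ has at least two points, then $C$ already has codimension $\geq2n$. If $Z$ is local with maximal ideal $\mathfrak m$, then $C=\mathfrak m^{\oplus n}$ has codimension $n$. Inside $C$, the tuples that fail to span $\mathfrak m/\mathfrak m^2$ have codimension $\geq n-d$. This proves the claim.

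Writing the sheaf $\M_d[X]$ as a colimit of smooth schemes, we see that $V/(V-C')$ is stably $(2n-d)$-connective. On the $d$th stage of the filtration, the cofiber of $\Psi\to\Phi$ is therefore a prespectrum whose $n$th space is stably $(2n-d)$-connective. The associated spectrum is $(n-d)$-connective for all $n$, hence zero. It remains to take the colimit over $d$.
\end{proof}

As a by-product we recover a special case of a theorem of Bachmann \cite[Theorem 1.1]{Ba}.

\begin{cor}\label{cor:SHfet}
The forgetful functor $\SH^\fet(k)\to\SH(k)$ is an equivalence.
\end{cor}

\begin{proof}
This functor is conservative, and it commutes with colimits, with $\Omega_\T$, and with the passage from prespectra to spectra. It is thus enough to check that the unit of the adjunction is invertible on $\Sigma^\infty_\T X_+$. This unit is the map $\Psi(\FEt,X)\to\Phi(\FEt,X)$.
\end{proof}

We identify these two $\infty$-categories from now on.

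\begin{prop}\label{prop:Thom}
For every lci class $\tau$, there is an equivalence $\Mt\simeq\Psi^\tau$ in $\SH(k)$, natural in $\tau$.
\end{prop}

\begin{proof}
Given $(f,v)\in(J_n^\tau\times\A^n)(S)$, put $F=f-v$. Nisnevich-locally on $S$, there is a clopen subscheme of $V(F)$ that is finite of type $\tau$ and contains the intersection of $V(F)$ with the zero section. Its image in any stalk of $\Psi_n^\tau$ is the component of $V(F)$ through the origin of the closed fiber, or is empty if there is no such component. In particular, it does not depend on choices. We obtain a $\GL_n$-invariant map of sheaves of sets $J_n^\tau\times\A^n\to\Psi^\tau_n$, which sends the locus $v\neq0$ to the base point. These maps are compatible with the bonding maps and define a map of prespectra $\Mt\to\Psi^\tau$.

We show that it is a stable equivalence in each level $n$. Filter the source by the multiplicity of $f$ and the target by the degree. Fix $e\geq1$, let $H$ be the smooth scheme $\Hilb^\tau_e(\A^n)$, and let $C\subset H$ be the locus of subschemes supported at the origin. The $e$th quotient of the target is $H/(H-C)$. Let $Q$ be the $e$th quotient of the source. Its stalk at $S$ consists of the base point and the $\GL_n(S)$-orbits of those $F$ whose restriction to the closed fiber has a zero of type $\tau$ and multiplicity $e$ at the origin.

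Let $\tilde H\to H$ classify a subscheme $Z$ together with an $n$-tuple $F$ of polynomials in its ideal $I$ that is a basis of $I/I^2$. Bounding the degree of $F$ exhibits $\tilde H$ as an increasing union of open subschemes of vector bundles over $H$. Put $Y=\tilde H/\GL_n$. Consider the open neighborhood of $Y_C$ on which $V(F)-Z$ misses the origin and $F-F(0)$ lies in $J_n^\tau$ with multiplicity $\le e$. There, forgetting $Z$ defines a map to $Q$ that collapses the complement of $Y_C$. The induced map $Y/Y_{H-C}\to Q$ is bijective on stalks, because $Z$ is recovered as the component of $V(F)$ through the origin.

The map on $e$th quotients is therefore $Y/Y_{H-C}\to H/(H-C)$. Let $z\in C$, and let $\mathfrak m$ be the ideal of the origin over $\kappa(z)$. Since the subscheme classified by $z$ is a local complete intersection, $I/\mathfrak mI$ has dimension $n$. The fiber $\tilde H_z$ maps equivariantly to the $\GL_n$-torsor of bases of $I/\mathfrak mI$, and this map is a trivial bundle with fiber the vector space $(\mathfrak mI)^{\oplus n}$. Hence $Y_z$ is motivically contractible, and Lemma~\ref{lem:fiberwise} applies.
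\end{proof}

Since $\Phi_0=\M[X]$, there is a canonical map in $\D$,
\[
s\colon\M[X]\longrightarrow\omega^\infty\Phi(\M,X),
\]
which we call the \emph{stable scanning map}. For an lci class $\tau$, Propositions~\ref{prop:PsiPhi} and~\ref{prop:Thom} allow us to view it as a map $\B\F^\tau\to\omega^\infty\Mt$.

\begin{lem}\label{lem:known}
If $\M$ is $\FSyn$ or $\FSyn^\ornt$, then $s$ is an equivalence.
\end{lem}

\begin{proof}
In these cases $\M[X]$ is the restriction of the presheaf represented by $X$ on finite syntomic (resp.\ oriented finite syntomic) correspondences. The cancellation theorems of \cite[\S4.1 and \S4.2]{E3} state that tensoring with $\T$ is fully faithful on motivic $S^1$-spectra with such transfers. Restriction to $\D$ commutes with colimits and with $\Omega_\T$. Hence $\Phi_n$ is the restriction of $X\otimes\T^{\wedge n}$, and each map $\Phi_n\to\Omega_\T\Phi_{n+1}$ is an equivalence in $\D$.
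\end{proof}

\section{The multiplicity filtration and delooping}

Let $\M^{\le e}\subset\M$ be the open substack of schemes of multiplicity $\le e$, which is closed under transfers. Put $\M_e^\circ=\M_e\cap\M^{\le e-1}$. This is the complement in $\M_e$ of the locus of geometrically connected schemes.

\begin{lem}\label{lem:pushout}
For $e\geq1$, the following square of sheaves with transfers is cocartesian:
\[
\begin{CD}
\Free(\M_e^\circ[X]) @>>> \Free(\M_e[X])\\
@VVV @VVV\\
\M^{\le e-1}[X] @>>> \M^{\le e}[X].
\end{CD}
\]
\end{lem}

\begin{proof}
Let $S$ be henselian local. Each of the four stalks at $S$ is the free commutative monoid on its groupoid of connected objects, where in the top row this means that the finite \'etale scheme $S'$ is connected. On connected objects, the horizontal maps are inclusions of unions of components. It suffices to show that the right vertical map identifies the complementary groupoids.

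In the top row, the complement consists of the $Z\to S'\to S$ such that $S'$ is connected and $Z\to S'$ has degree $e$ and geometrically connected closed fiber. In the bottom row, it consists of the connected $Z\to S$ whose closed fiber has multiplicity exactly $e$. Such a $Z$ is henselian local. Factorizations of $Z\to S$ through a connected finite \'etale $S$-scheme $S'$ thus correspond to separable subextensions of the residue field extension. The closed fiber of $Z\to S'$ is geometrically connected exactly when the subextension is the maximal one, and its degree is then $e$. The required factorization therefore exists and is unique up to unique isomorphism.
\end{proof}

By Morel's connectivity theorem \cite{Mo1}, the $\infty$-category $\D$ has a $t$-structure for which the forgetful functor to motivic $S^1$-spectra is $t$-exact. Its connective part is generated under colimits by the smooth affine schemes and is closed under tensor products.

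\begin{prop}\label{prop:assembly}
Let $N\in\D$ be the cofiber of the assembly map $\M\otimes X\to\M[X]$.
\begin{itemize}
\item[(i)] We have $\sigma^\infty N[1/p]=0$.
\item[(ii)] If $\M=\FSyn^\ornt$, then $N[1/p]$ is $2$-connective.
\end{itemize}
\end{prop}

\begin{proof}
The assembly map respects the multiplicity filtration. By Lemma~\ref{lem:pushout}, it is given on $e$th quotients by applying $\Free$ to
\[
\alpha\colon(\M_e\times X)/(\M_e^\circ\times X)\longrightarrow\M_e[X]/\M_e^\circ[X].
\]
Write the sheaf $\M_e$ as a colimit of smooth schemes $S$. For each of them, let $Z\to S$ be the corresponding family and $C\subset S$ the locus of geometrically connected fibers. Let $W=R_{Z/S}(Z\times X)$ be the Weil restriction, which is a smooth $S$-scheme. By universality of colimits, $\alpha$ is the colimit of the maps
\[
\alpha_S\colon(S\times X)/((S-C)\times X)\longrightarrow W/W_{S-C}.
\]

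(i) Let $K$ be the perfect closure of the residue field of a point of $C$. Then $Z_K$ is an infinitesimal thickening of $\Spec K$. Hence the restriction map $W_K\to X_K$ is a composite of torsors under vector bundles, and its section $X_K\to W_K$ is a motivic equivalence. We conclude by Lemma~\ref{lem:fiberwise}.

(ii) The stack $\FSyn^\ornt_e$ is smooth over $\FSyn_e$, and it is the quotient of a scheme by $\GL_e$. Using the bar construction, we may assume that every $S$ is smooth over $\FSyn_e$. We show that the cofiber of $\alpha_S$ is $S^1$-stably $2$-connective after inverting $p$. For $e=1$ the map is an isomorphism. For $e\ge3$ its source and target are $2$-connective by Lemma~\ref{lem:double}.

Let $e=2$, give $C$ its reduced structure, and put $C'=(Z_C)_{\mathrm{red}}$. The family $x^2+ax+b=0$ is a smooth atlas of $\FSyn_2$. Computing in this atlas, we see that $C$ is a smooth divisor and that $C'$ is smooth over $k$. Moreover, $C'\to C$ is an isomorphism if $p\neq2$ and is purely inseparable of degree $2$ if $p=2$. Working locally on $S$, we can assume that $C$ has trivial normal bundle. By purity, $\alpha_S$ is then the $\T$-suspension of $(C\times X)_+\to(W_C)_+$. We must therefore show that
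\[
M_{-1}(W_C)\longrightarrow M_{-1}(C\times X)
\]
is injective for every strictly $\A^1$-invariant sheaf of $\Z[1/p]$-modules $M$, where $M_{-1}$ denotes the contraction.

Over $C'$, the family $Z$ has a section with square-zero ideal, so $C'\times X\to W_{C'}$ is the zero section of a vector bundle. An element of the kernel thus vanishes on $W_{C'}$, which finishes the proof if $p\ne2$.

If $p=2$, then since $M_{-1}$ is unramified, it remains to show that $M_{-1}(K)\to M_{-1}(L)$ is injective for an extension of function fields $L=K[x]/(f)$ with $f=x^2-c$. Regard $f$ as an endomorphism of $\PP^1_K$. Its fiber $\Spec L$ over $0$ is essentially smooth over $k$, so purity identifies our map with
\[
f^*\colon H^1_{\{0\}}(\PP^1_K,M)\longrightarrow H^1_{V(f)}(\PP^1_K,M).
\]
Forgetting supports, we find that the endomorphism $f^*$ of $H^1(\PP^1_K,M)\simeq M_{-1}(K)$ factors through it. But $f$ is $\A^1$-homotopic to $x^2+x$, which has two rational zeros and derivative $1$. Hence this endomorphism is multiplication by $2$, which is invertible.
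\end{proof}

The proof of the next lemma uses Serre's argument for the splitting principle for invariants of \'etale algebras \cite[\S24]{Ser}.

\begin{lem}\label{lem:pi0}
The map $\FEt\to\FSyn^\ornt$ in $\D$ induces an isomorphism on $\pi_0$ after inverting $p$.
\end{lem}

\begin{proof}
We have $\B\FSyn^\ornt\simeq\omega^\infty\mathrm{MSL}$ by \cite[Corollary 3.4.4]{E3}. Its $\pi_0$ is the unramified Grothendieck--Witt sheaf $\GW$, and a point oriented by a unit $a$ has class $\langle a\rangle$ (\cite[Example 16.35]{BH}, \cite[Corollary 3.3.11]{E2}). The sheaf $A=\pi_0\B\FEt$ is the universal strictly $\A^1$-invariant sheaf receiving an additive invariant of finite \'etale schemes.

We first claim that a map $A\to M$ of strictly $\A^1$-invariant sheaves is zero if it kills all \'etale algebras of degree $\le2$ over fields. Since $M$ is unramified, it suffices to show that it kills those of degree $d\geq3$, and we argue by induction on $d$. Let $U\subset\A^d$ be the scheme of separable monic polynomials of degree $d$, and let $m\in M(U)$ be the class of the universal family. At a codimension $1$ point of $\A^d$ outside $U$, the polynomial has one double root and its other roots are simple. Over the henselization, the family thus splits into pieces of degrees $2$ and $d-2$, so $m$ vanishes over the fraction field. By Nisnevich descent and unramifiedness, $m$ extends to $\A^d$ and is therefore constant. It vanishes at a reducible separable polynomial over $k$, so $m=0$. The claim follows because separable field extensions are monogenic.

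If $p=2$, the family $x^2+x=a$ over $\A^1$ shows that every quadratic \'etale algebra has class $2$. Hence $A=\Z$. We also have $\GW[1/2]=\Z[1/2]$, since $2\langle a\rangle=\langle a\rangle+\langle -a\rangle=2$.

Suppose $p\neq2$. By \cite[Theorem 3.46]{Mo2}, $\GW$ is the free strictly $\A^1$-invariant sheaf on the sheaf of sets $\Gm/2$. There is thus a map
\[
\theta\colon\GW\to A,\qquad \langle a\rangle\mapsto[V(x^2-a)]-1,
\]
and it is surjective by the claim. Consider the family $V(g)\subset\Gm\times\A^1$, where $g=(x-a/x-t)/2$. It is finite syntomic over the $t$-line, and it is oriented by $g$ and $dx$. At $t=0$ we have $\partial g/\partial x=1$ on the fiber, so this fiber is $V(x^2-a)$ with its canonical orientation. For generic $a$, the fiber at $t=1-a$ consists of the points $1$ and $-a$, and its class in $\GW$ is
\[
\langle2(1+a)\rangle+\langle2a(1+a)\rangle=\langle2\rangle+\langle2a\rangle.
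\]
It follows that the composite $\GW\to A\to\GW$ fixes $1$ and is multiplication by $\langle2\rangle$ on the rank zero ideal. It is thus an isomorphism, and so is $A\to\GW$.
\end{proof}

\begin{prop}\label{prop:deloop}
For every $N\in\D$, the unit $N\to\omega^\infty\sigma^\infty N$ is an equivalence after inverting $p$.
\end{prop}

\begin{proof}
Let $R(N)$ be the cofiber of the unit with $p$ inverted. The functor $R$ preserves colimits. It also preserves connective objects, because $\omega^\infty\sigma^\infty N=\colim_n\Omega^n_{\Gm}(N\otimes\Gm^{\wedge n})$ and $\Omega_{\Gm}$ is $t$-exact.

Let $\D^\ornt$ be the $\infty$-category of motivic $S^1$-spectra with oriented finite syntomic transfers, with the evident adjunction $\gamma^*:\D\rightleftarrows\D^\ornt:\gamma_*$. The functor $\gamma_*$ is $t$-exact and preserves colimits, and $\gamma_*\gamma^*X=\M[X]$ for $\M=\FSyn^\ornt$. By Proposition~\ref{prop:assembly}(i), each map $\Phi_0\otimes\T^{\wedge n}\to\Phi_n$ becomes an equivalence in $\SH(k)[1/p]$, since both sides become equivalent to $\M\otimes X\otimes\T^{\wedge n}$. Thus the adjoint of $s$ is an equivalence
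\begin{equation}\label{eq:susp}
\sigma^\infty\M[X][1/p]\simeq\Phi(\M,X)[1/p].
\end{equation}
This argument is valid for every $\M$. For $\M=\FSyn^\ornt$, together with Lemma~\ref{lem:known}, it gives $R(\gamma_*\gamma^*X)=0$. As the objects $\gamma^*X$ generate $\D^\ornt$, we deduce that $R\gamma_*=0$.

The unit $X\to\gamma_*\gamma^*X$ factors as $X\to\FSyn^\ornt\otimes X\to\FSyn^\ornt[X]$. Both maps induce isomorphisms on $\pi_0[1/p]$, the first by Lemma~\ref{lem:pi0} and the second by Proposition~\ref{prop:assembly}(ii). Passing to colimits, we obtain
\[
\pi_0N[1/p]\simeq\gamma_*(\pi_0\gamma^*N[1/p])
\]
for every connective $N$. Hence $R$ vanishes on the heart of $\D$. If $N$ is connective, then $R(N)\simeq R(N_{\ge m})$ is $m$-connective for all $m\geq 0$, so it is zero. Connective objects generate $\D$ under shifts and colimits, whence $R=0$.
\end{proof}

\section{Proofs of the main results}

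\begin{cor}\label{cor:stable}
The stable scanning map $s\colon\M[X]\to\omega^\infty\Phi(\M,X)$ is an equivalence after inverting $p$.
\end{cor}

\begin{proof}
Combine \eqref{eq:susp} with Proposition~\ref{prop:deloop}.
\end{proof}

By \eqref{eq:susp} and Propositions~\ref{prop:assembly}(i) and~\ref{prop:PsiPhi}, the spectrum $\Phi(\F^\tau,X)$ is equivalent to $\Psi^\tau\wedge X_+$ after inverting $p$. Corollary~\ref{cor:stable} therefore implies Theorem~\ref{thm:general}. To obtain Theorem~\ref{thm:main}, we must identify the infinite loop space of $\B\F^\tau$.

\begin{lem}\label{lem:cyclic}
Let $\tau\ne\et$ be an lci class. Let $y\in(\Lmot\F^\tau)(k)$ be the sum of $[k':k]$ rational points, where $k'=k(\sqrt{-1})$. Then the cyclic permutation of $y+y+y$ is homotopic to the identity.
\end{lem}

\begin{proof}
The stack $\FSyn_2$ is the quotient of the plane of monic quadratic polynomials by the group of affine substitutions. It is thus motivically equivalent to $B\Gm$, and the transposition of two points gives the element $-1$ of its $\A^1$-fundamental sheaf $\Gm$.

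Let $G=\pi_1^{\A^1}(\F_3^\tau)$, based at three rational points. By Lemma~\ref{lem:double}, adding a point maps $\FSyn_2$ to $\F_3^\tau$. We obtain homomorphisms $u,v\colon\Gm\to G$ such that $u(-1)$ and $v(-1)$ are the images of the transpositions $(12)$ and $(23)$. The commutator $(a,b)\mapsto[u(a),v(b)]$ is a pointed map $\Gm\wedge\Gm\to G$. Since $G$ is strongly $\A^1$-invariant, this map extends along the symbol $(a,b)\mapsto[a][b]$ to a homomorphism
\[
\underline K_2^{MW}\simeq\pi_1^{\A^1}(S^1\wedge\Gm\wedge\Gm)\longrightarrow G;
\]
see \cite[Theorems 3.37, 6.1, and 7.13]{Mo2}. It sends $[-1][-1]$ to the image of a $3$-cycle.

In Milnor--Witt $K$-theory we have $[a^2]=h[a]$, where $h=1+\langle-1\rangle$ is central \cite[Lemma 3.14]{Mo2}. If $i^2=-1$, it follows that
\[
[-1][-1]=[i]\,h\,[-1]=[i][1]=0.
\]
Hence the cyclic permutation of three points is trivial in $(\Lmot\F^\tau)(k')$. The transfer from $k'$ to $k$ is a morphism of commutative monoids, so the cyclic permutation of three copies of $\Spec k'$ is trivial in $(\Lmot\F^\tau)(k)$. Finally, $\Spec k'$ is joined to $y$ by a line of monic polynomials of degree $\le2$.
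\end{proof}

\begin{prop}\label{prop:telescope}
Let $\tau\neq\et$ be an lci class. Then the canonical map
\[
\Lmot(\Z\times\F^\tau_\infty)\longrightarrow\Omega^\infty\B\F^\tau
\]
is an equivalence.
\end{prop}

\begin{proof}
The source $Q$ is the telescope of $\Lmot\F^\tau$ along the addition of a point, or equivalently along the addition of $y$, and this telescope is computed objectwise. By \cite[Proposition 5.1]{BEHKSY}, the telescope of a commutative monoid along an element $y$ is the commutative monoid obtained by inverting $y$, provided that the cyclic permutation of $y+y+y$ is trivial. Lemma~\ref{lem:cyclic} thus shows that $Q$ is obtained from $\Lmot\F^\tau$ by inverting $y$.

By Proposition~\ref{prop:connected}, the sheaf $\pi_0Q$ is $\Z$. Hence $Q$ is grouplike, and it is the infinite loop space of a connective sheaf of spectra. The homotopy sheaves of the latter are strictly $\A^1$-invariant \cite[Theorems 5.46 and 6.1, Corollary 6.2]{Mo2}, so it is a motivic $S^1$-spectrum. Maps from it to a motivic $S^1$-spectrum $E$ are the same as maps of commutative monoids $\F^\tau\to\Omega^\infty E$. It is therefore $\B\F^\tau$.
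\end{proof}

We define $s_\tau$ by applying $\Omega^\infty$ to $s\colon\B\F^\tau\to\omega^\infty\Mt$ and using Proposition~\ref{prop:telescope}. Corollary~\ref{cor:stable} and Lemma~\ref{lem:known} then give all of Theorem~\ref{thm:main} apart from the ``only if'' assertion in (i), which is the subject of the next section.

\begin{ex}
Suppose that $k$ has characteristic zero, and let $\tau$ be the class of schemes of multiplicity $\le2$. The stack $\FSyn_2$ is the square of the universal line bundle over $B\Gm$, and $\FEt_2$ is the complement of the zero section. By Lemma~\ref{lem:pushout} and \eqref{eq:susp}, there is a cofiber sequence
\[
\one\longrightarrow\Mt\longrightarrow\Sigma^\infty_\T\mathrm{Th}_{\PP^\infty}(\mathcal O(2)).
\]
The infinite loop space of this spectrum is thus modeled by points in $\A^\infty$ that may collide only in pairs.
\end{ex}

\section{An obstruction in positive characteristic}

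For a finite syntomic $k$-scheme $Z_0$, let $T^1(Z_0)$ be the vector space of its first-order deformations. If $Z_0\subset\A^n$ has ideal $I$, this is a quotient of $\operatorname{Hom}(I/I^2,\mathcal O_{Z_0})$.

\begin{lem}\label{lem:euler}
Let $\tau$ be an lci class and $Z_0$ a finite syntomic $k$-scheme that is not of type $\tau$. Let $G$ be $\Gm^r$, or $\mu_p^r$ if $p>1$. Suppose that $G$ acts on $Z_0$ and that every $G$-invariant element of $T^1(Z_0)$ becomes trivial fppf-locally on $\Spec k[\epsilon]$. Then there is a $G$-torsor $P$ over a smooth affine $k$-scheme $X$ such that the class of $P\times^GZ_0$ is not in the image of
\[
\pi_0(\Lmot\F^\tau_\infty)(X)\longrightarrow\pi_0(\Lmot\FSyn_\infty)(X).
\]
\end{lem}

\begin{proof}
Let $b=\dim T^1(Z_0)$. Let $X$ be an affine torsor under a vector bundle over the smooth quasi-projective scheme $(\A^{b+1}-0)^r/G$. Let $P\to X$ be the induced $G$-torsor, and put $Z=P\times^GZ_0$. The Chow ring of $X$ is $\Z[t_1,\dotsc,t_r]/(t_i^{b+1})$, with the additional relations $pt_i=0$ if $G=\mu_p^r$. In both cases, any product of at most $b$ first Chern classes of nontrivial characters of $G$ is nonzero.

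Suppose that the class of $Z$ is in the image. Since $X$ is compact as a motivic space, there are integers $d$ and $m$ with the following property: the sum of $Z$ and some copies of $X$ is classified by a morphism $g\colon X\to\Hilb^\lci_d(\A^m)$ that factors through $\Hilb^\tau_d(\A^m)$ in the motivic homotopy category.

Write $\FSyn_d=[W/\GL_d]$, where $W$ is the smooth scheme of syntomic algebra structures on $k^d$. Let $w\in W(k)$ correspond to the sum of $Z_0$ and rational points. Its orbit $O$ is smooth and locally closed, say of codimension $c$. Let $\xi\in\mathrm{CH}^c_{\GL_d}(W)$ be the class of its closure in the equivariant Chow group \cite{EG}. This class can be pulled back to any smooth scheme over $\FSyn_d$. The closure of $O$ does not meet the open locus of type $\tau$, so $\xi$ vanishes on $\Hilb^\tau_d(\A^m)$. Chow groups are representable in the motivic homotopy category, whence $g^*\xi=0$.

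On the other hand, $X$ maps to $[O/\GL_d]$ through $BG$. By the self-intersection formula, $g^*\xi$ is the top Chern class of $P\times^GN$, where $N=T_wW/T_wO$. A tangent vector to $W$ at $w$ lies in $T_wO$ exactly when the corresponding deformation is fppf-locally trivial. Hence $N$ is the quotient of $T^1(Z_0)$ by the subspace of such deformations. Since $G$ is diagonalizable, the hypothesis implies that $N$ is a sum of $c\le b$ nontrivial characters. Thus $g^*\xi\neq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:minimal}]
By Lemma~\ref{lem:omit}, some $Z_0=V(x^N)\subset\A^n$ is not of type $\tau$. Let $\Gm^n$ act by scaling the coordinates. Up to sign, the weights of $\operatorname{Hom}(I/I^2,\mathcal O_{Z_0})$ are the vectors $(a_1,\dotsc,a_i-N,\dotsc,a_n)$ with $0\le a_j<N$. None of them is zero, so Lemma~\ref{lem:euler} applies.
\end{proof}

It remains to prove the ``only if'' assertion of Theorem~\ref{thm:main}.

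\begin{prop}
Suppose that $k$ has positive characteristic, and let $\tau$ be an lci class other than $\et$ and $\lci$. Then $s_\tau$ is not an equivalence.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:omit}, some $G=\mu_p^r$ is not of type $\tau$. Let $G$ act on $Z_0=G=V(x_1^p-1,\dotsc,x_r^p-1)$ by translation. The invariant first-order deformations are given by $x_i^p=1+\epsilon c_i$ with $c_i\in k$. They are $G$-torsors, hence fppf-locally trivial. Lemma~\ref{lem:euler} provides a $G$-torsor $P\to X$ whose class $[P]$ in $\pi_0\Lmot(\Z\times\FSyn_\infty)(X)$ does not lift to $\Lmot(\Z\times\F^\tau_\infty)$.

The cotangent complex of $P\to X$ is pulled back from that of $\Spec k\to BG$, which is a perfect complex of $k$-vector spaces of rank $0$. Its class in $K_0(P)$ thus vanishes, so $P\to X$ admits a framing.

Let $\Phi^{\mathrm{fr}}$ be the prespectrum defined like $\Phi^\lci$, but with framed instead of finite syntomic correspondences. It underlies the unit object in framed motivic spectra. By the reconstruction theorem \cite[Theorem 3.5.12]{E1}, the map $\one\to\Phi^{\mathrm{fr}}$ given by a trivially framed point is an equivalence. Forgetting framings gives a map $\Phi^{\mathrm{fr}}\to\Phi^\lci$ under $\one$. We deduce that $s_\lci[P]\colon\Sigma^\infty_\T X_+\to\Phi^\lci$ factors through the map $\one\to\Phi^\lci$ given by a point, and hence through $\Phi^\tau\simeq\Mt$.

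If $s_\tau$ were an equivalence, this factorization would come from an element of $\pi_0\Lmot(\Z\times\F^\tau_\infty)(X)$. Since $s_\lci$ is an equivalence and scanning is natural in the class, that element would lift $[P]$, which is impossible.
\end{proof}

\end{document}
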